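\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}

\begin{document}

\title{Radial solutions of a quasilinear elliptic system with gradient terms:
a short proof by shifting the radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Ghergu, Giacomoni and Singh on positive
radial solutions of
$$
\left\{
\begin{aligned}
\Delta_p u&=v^m|\nabla u|^\alpha&&\quad\mbox{in }\Omega,\\
\Delta_p v&=v^\beta|\nabla u|^q&&\quad\mbox{in }\Omega,
\end{aligned}
\right.
$$
with $\Omega$ a ball or $\R^N$. Their central result is that every non-constant
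global solution is asymptotic to an explicit pair of powers $(U,V)$. We obtain it,
with a rate of convergence, from the inequalities $V(r)\le v(r)\le V(r+c)$ and
$U'(r)\le u'(r)\le U'(r+c)$. These follow from one elementary comparison lemma, and
no theory of dynamical systems is needed. The same lemma yields the classification
of boundary blow-up, the criterion for global existence, and uniqueness for
every $p>1$.
\end{abstract}

\section{Introduction and the main results}

This note concerns the positive radial solutions of the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\Delta_p u&=v^m|\nabla u|^\alpha&&\quad\mbox{in }\Omega,\\
\Delta_p v&=v^\beta|\nabla u|^q&&\quad\mbox{in }\Omega.
\end{aligned}
\right.
\end{equation}
Here $\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$, $N\ge2$, and $\Omega$ is
$B_R=\{x\in\R^N:|x|<R\}$ or $\R^N$. The standing assumptions are
$$
p>1,\qquad m,q>0,\qquad \alpha\ge0,\qquad 0\le\beta\le m,
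$$
together with
$$
\delta:=k\ell-mq\ne0,\qquad\mbox{where}\quad k:=p-1-\alpha,\quad \ell:=p-1-\beta.
$$

The model case $\Delta u=v$, $\Delta v=|\nabla u|^2$ is due to D\'iaz, Lazzo and
Schmidt \cite{DLS}. It describes steady unidirectional flows of a viscous fluid
that conducts heat. After work of Singh \cite{S} and of Filippucci and Vinti
\cite{FV}, Ghergu, Giacomoni and Singh \cite{GGS} determined when the radial
solutions of \eqref{sys} blow up, when they are global, and how the global ones
grow. Exact blow-up asymptotics were then found by Bachir, Giacomoni and Warnault
\cite{BGW}, and Devine \cite{D} extended the existence criteria to more general
right-hand sides.

The hardest result of \cite{GGS} is the one on growth at infinity,
Theorem~\ref{thm3} below. We know of two earlier proofs. The original one passes to
a cooperative system in $\R^3$, studies its equilibria, and applies the limit set
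dichotomy and the almost everywhere convergence theorem of Hirsch \cite{H}. The
second, by Devine and Karageorgis \cite{DK}, is elementary and is the closest to
ours. They form the quotients of $u,v,u',v'$ by their counterparts for an explicit
solution. Using a convexity lemma, a comparison lemma and a continuity argument on
second order differential inequalities, they show that all four quotients decrease,
and they then identify the limits by L'H\^opital's rule. Their method also covers
weights and nonlinearities that are not treated here.

We show that for \eqref{sys} a comparison lemma is enough, provided that one of the
two solutions being compared may be shifted in the variable $r=|x|$. We prove all
four theorems of \cite{GGS} in this way, keeping the numbering of the arXiv version.
No result from the literature is used in the proofs.

Let $0<R\le\infty$. By a {\it solution} on $[0,R)$ we always mean a non-constant
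positive radial solution, in the following sense:
\begin{itemize}
\item $u,v\in C^1[0,R)\cap C^2(0,R)$ are positive and $u'(0)=v'(0)=0$;
\item neither $u$ nor $v$ is constant near $r=0$;
\item \eqref{sys} holds for $0<r<R$, with
$\Delta_pu=r^{1-N}\big[r^{N-1}|u'|^{p-2}u'\big]'$.
\end{itemize}
The solution is {\it global} if $R=\infty$. This class contains the $C^2(\Omega)$
solutions considered in \cite{GGS}; regularity at the origin is settled in
Remark~\ref{reg}. We write $f(R^-)$ for the limit of $f(r)$ as $r\nearrow R$.

The first theorem describes what can happen at the boundary of a ball.

\begin{theorem}\label{thm1}
Let $\alpha<p-1$ and $\Omega=B_R$ with $R<\infty$.
\begin{enumerate}
\item[(i)] For every solution, $v(R^-)<\infty$ implies $u(R^-)<\infty$.
\item[(ii)] Every solution is bounded if and only if $mq<k\ell$.
\item[(iii)] A solution with $u(R^-)<\infty$ and $v(R^-)=\infty$ exists if and only
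if $mq>mp+(k+1)\ell$.
\item[(iv)] A solution with $u(R^-)=v(R^-)=\infty$ exists if and only if
$k\ell<mq\le mp+(k+1)\ell$.
\end{enumerate}
\end{theorem}

The second decides existence in the whole space.

\begin{theorem}\label{thm2}
A global solution exists if and only if $\alpha<p-1$ and $\delta>0$.
\end{theorem}

To state the main theorem we need the exponents
$$
\tau=\frac{mp+\ell}{\delta}=\frac{p(m+1)-(1+\beta)}{\delta},\qquad
\nu=\frac{kp+q}{\delta},
$$
which solve the linear system
\begin{equation}\label{exp}
k\tau=m\nu+1,\qquad (p-1)(\nu-1)=\beta\nu+q\tau+1.
\end{equation}
Since $\beta\le m$, we have $mp+\ell>0$. Thus, when $k>0$, both $\tau$ and $\nu$
have the sign of $\delta$.

Suppose that $k>0$ and $\delta>0$, so that $\tau>0$ and, by \eqref{exp}, $\nu>1$.
Put
$$
P=N-1+(p-1)\tau,\qquad Q=\nu^{p-1}\big(N-1+(p-1)(\nu-1)\big).
$$
When the pair
\begin{equation}\label{UV}
U(r)=Ar^{\tau+1},\qquad V(r)=Br^{\nu}
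\end{equation}
is substituted into \eqref{sys}, the powers of $r$ cancel by \eqref{exp}. What is
left is $P\,((\tau+1)A)^k=B^m$ and $QB^\ell=((\tau+1)A)^q$. Hence $(U,V)$ satisfies
\eqref{sys} for
\begin{equation}\label{AB}
A=\frac{(P^\ell Q^m)^{-1/\delta}}{\tau+1},\qquad B=(P^qQ^k)^{-1/\delta}.
\end{equation}
It has all the properties of a global solution, except that it vanishes at $r=0$.

\begin{theorem}\label{thm3}
Let $\alpha<p-1$ and $\delta>0$. Let $(u,v)$ be a global solution and let $c>0$
satisfy $Bc^\nu>v(0)$. Then, for all $r\ge0$,
\begin{equation}\label{squeeze}
Ar^{\tau+1}\le u(r)-u(0)\le A(r+c)^{\tau+1},\qquad
Br^\nu<v(r)<B(r+c)^\nu .
\end{equation}
In particular,
\begin{equation}\label{lim}
\frac{u(r)}{r^{\tau+1}}=A+O\Big(\frac1r\Big),\qquad
\frac{v(r)}{r^{\nu}}=B+O\Big(\frac1r\Big)\qquad\mbox{as }r\to\infty.
\end{equation}
\end{theorem}

The limits in \eqref{lim}, with the same constants, form Theorem~1.3 of \cite{GGS}.
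The bounds \eqref{squeeze} and the rate are additional. The proof needs only
Lemma~\ref{comp}, after which the reader may go directly to Section~\ref{sec3}.

The last theorem was proved in \cite{GGS} for $p<N$. That restriction is not needed.

\begin{theorem}\label{thm4}
Let $\alpha<p-1$ and $\delta>0$. For each $a,b>0$, exactly one global solution has
$(u(0),v(0))=(a,b)$.
\end{theorem}

If $\alpha=q$ and $\beta=m$, the two right-hand sides of \eqref{sys} coincide, so
$u'=v'$. Solutions with $u(0)=v(0)$ are then the same as solutions of a single
equation, and $\delta=(p-1)(p-1-m-q)$. Theorems~\ref{thm2}--\ref{thm4} therefore
give the corollary of \cite{GGS}, again for all $p>1$.

\begin{cor}
Let $m+q\ne p-1$. The equation $\Delta_pu=u^m|\nabla u|^q$ has a non-constant
positive radial solution in $\R^N$ if and only if $m+q<p-1$. In that case there is
exactly one for each value $u(0)>0$, and $r^{-\frac{p-q}{p-1-m-q}}u(r)\to B$ as
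$r\to\infty$.
\end{cor}

Several ingredients below are known. Lemma~\ref{comp} without the shift is the
comparison argument of \cite[Section~3]{GGS} and \cite[Lemma~3.1]{DK}. The pair
\eqref{UV} appears in \cite{S} in the semilinear case and serves as a lower barrier
in \cite{DK}. The integral form and the scaling of the system are as in \cite{GGS},
and existence by monotone iteration is classical. So is the use of the sign of the
term $(N-1)u'/r$ in radial estimates, familiar from the theory of Keller \cite{K}
and Osserman \cite{O}. Our contribution is the choice of two comparisons, which we
have not found in earlier work on \eqref{sys}. For $\delta>0$ we compare a solution
with a shift of \eqref{UV}. For $\delta<0$ we compare a shift of a solution with a
dilation of the same solution.

Sections 2--5 prove the four theorems in turn.

\section{Proof of Theorem \ref{thm1}}

Let $(u,v)$ be a solution on $[0,R)$. By \eqref{sys}, the function
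$r^{N-1}|u'|^{p-2}u'$ starts from zero and does not decrease. If it vanished at some
$r_0>0$, then $u$ would be constant on $[0,r_0]$. Hence $u'>0$ on $(0,R)$, and
likewise $v'>0$. This holds for every $\alpha\ge0$.

In the rest of this section $k>0$. With $\gamma=(N-1)k/(p-1)>0$, the system becomes
\begin{equation}\label{ode}
\left\{
\begin{aligned}
\big[(u')^k\big]'+\frac{\gamma}{r}\,(u')^k&=\frac{k}{p-1}\,v^m,\\
\big[(v')^{p-1}\big]'+\frac{N-1}{r}\,(v')^{p-1}&=v^\beta(u')^q .
\end{aligned}
\right.
\end{equation}
Using the integrating factors $r^\gamma$ and $r^{N-1}$, we get
\begin{equation}\label{int}
u'=\F[v],\qquad v'=\G[v],
\end{equation}
where, for a continuous function $f\ge0$,
$$
\begin{aligned}
\F[f](r)&=\left(\frac{k}{p-1}\int_0^r\Big(\frac tr\Big)^{\gamma}f(t)^m\,dt
\right)^{1/k},\\
\G[f](r)&=\left(\int_0^r\Big(\frac tr\Big)^{N-1}f(t)^\beta\,\F[f](t)^q\,dt
\right)^{1/(p-1)},
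\end{aligned}
$$
and $\F[f](0)=\G[f](0)=0$. Conversely, any positive $C^1$ pair satisfying
\eqref{int} is a solution. Both operators preserve order: if $f\le g$ on $[0,\rho]$,
then $\F[f]\le\F[g]$ and $\G[f]\le\G[g]$ on $[0,\rho]$.

\begin{lemma}\label{comp}
Let $(u,v)$ and $(\tilde u,\tilde v)$ be solutions on $[0,R)$ and $[0,\tilde R)$.
If $\delta>0$, either of them may also be the pair $(U,V)$. Suppose that
$0\le c<\tilde R$ and $v(0)<\tilde v(c)$. Then
$$
v(r)<\tilde v(r+c)\quad\mbox{and}\quad u'(r)\le\tilde u'(r+c)
\qquad\mbox{for }0\le r<\min\{R,\tilde R-c\}.
$$
\end{lemma}

\begin{proof}
Put $w(r)=\tilde u(r+c)$ and $f(r)=\tilde v(r+c)$. The pair $(w,f)$ satisfies
\eqref{ode} with $1/(r+c)$ in place of $1/r$. Since $1/r\ge1/(r+c)$ and $w',f'\ge0$,
it satisfies \eqref{ode} itself with ``$\ge$'' in place of ``$=$''. The integration
that led to \eqref{int} now gives $w'\ge\F[f]$, and then $f'\ge\G[f]$.

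Suppose that $f-v$ has a first zero $\rho>0$. On $[0,\rho]$ we have $v\le f$, so
$v'=\G[v]\le\G[f]\le f'$ there. Thus $f(\rho)-v(\rho)\ge f(0)-v(0)>0$, which is
absurd. Hence $v<f$ throughout, and $u'=\F[v]\le\F[f]\le w'$.
\end{proof}

Next we construct solutions.

\begin{lemma}\label{exist}
For any $a,b>0$ there is a solution on some interval $[0,R)$ with $u(0)=a$ and
$v(0)=b$, such that either $R=\infty$ or $v(R^-)=\infty$.
\end{lemma}

\begin{proof}
Define continuous functions on $[0,\infty)$ by
\begin{equation}\label{iter}
v_0=b,\qquad v_{n+1}(r)=b+\int_0^r\G[v_n](t)\,dt .
\end{equation}
They are nondecreasing in $r$ and in $n$. Let $v=\lim v_n$, with values in
$[b,\infty]$, and let $R=\sup\{r\ge0:v(r)<\infty\}$.

Suppose that $M:=v(\rho)$ is finite. Choose $\varepsilon>0$ with
$\int_\rho^{\rho+\varepsilon}\G[M+1]\,dt\le1$. By induction on \eqref{iter},
$v_n\le M+1$ on $[0,\rho+\varepsilon]$ for all $n$, and so $\rho<R$. Taking $\rho=0$
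shows that $R>0$. If $R<\infty$, it also follows that $v(R)=\infty$. Then
$v(R^-)=\infty$, because $v(R^-)\ge v_n(R)$ for every $n$.

On compact subintervals of $[0,R)$ the $v_n$, and hence their derivatives, are
uniformly bounded. The convergence is therefore uniform there, and \eqref{iter}
gives $v'=\G[v]$. It remains to set $u(r)=a+\int_0^r\F[v]\,dt$.
\end{proof}

By \eqref{exp}, if $(u,v)$ is a solution on $[0,R)$ and $\lambda>0$, then
\begin{equation}\label{scale}
u_\lambda(r)=\lambda^{\tau+1}u(r/\lambda),\qquad
v_\lambda(r)=\lambda^\nu v(r/\lambda)
\end{equation}
is a solution on $[0,\lambda R)$. Comparing this dilation with a shift leads to the
blow-up rate. We write $f\asymp g$ if $f/g$ stays between two positive constants.

\begin{lemma}\label{blow}
Let $\delta<0$ and let $(u,v)$ be a solution on $[0,R)$. Then $R<\infty$. If
moreover $v(R^-)=\infty$, then
\begin{equation}\label{rate}
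v(r)\asymp(R-r)^\nu\quad\mbox{and}\quad u'(r)\asymp(R-r)^\tau
\qquad\mbox{as }r\nearrow R.
\end{equation}
\end{lemma}

\begin{proof}
Recall that now $\tau<0$ and $\nu<0$.

\medskip
\noindent{\it Step 1: $R$ is finite, and an upper bound for $v$.}
Let $0<s<r<R$ and $\lambda=1-s/r$. If $v_\lambda(0)<v(s)$, then Lemma~\ref{comp}
with $c=s$, evaluated at the point $\lambda r=r-s$, gives
$$
\lambda^\nu v(r)=v_\lambda(\lambda r)<v(\lambda r+s)=v(r).
$$
This is impossible since $\lambda^\nu>1$. Therefore $v(s)\le v(0)(1-s/r)^\nu$. Now
let $r\nearrow R$. If $R$ were infinite we would get $v(s)\le v(0)$, contrary to
$v'>0$. So $R<\infty$ and
\begin{equation}\label{upper}
v(s)\le v(0)(1-s/R)^\nu\qquad\mbox{for }0\le s<R.
\end{equation}

\noindent{\it Step 2: A lower bound for $v$.}
Assume that $v(R^-)=\infty$, and define $\phi>0$ by $v=v(0)(\phi/R)^\nu$. Then
$\phi$ decreases, $\phi(R^-)=0$, and \eqref{upper} says that $\phi(s)\ge R-s$. Fix
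$r\in(0,R)$ and put $\rho=r+\phi(r)$. For $0\le s\le r$ we have
$$
2\phi(s)\ge\phi(r)+(r-s)=\rho-s,\qquad\mbox{so}\qquad v(s)\le C(\rho-s)^\nu .
$$
Here and below $C$ denotes positive constants independent of $r$ and $s$. Insert
this bound into \eqref{int}, and estimate the weights in $\F$ and $\G$ by $1$. By
\eqref{exp} we obtain in turn, for $0\le s\le r$,
$$
\begin{aligned}
u'(s)^k&\le C\int_{-\infty}^s(\rho-t)^{m\nu}\,dt\le C(\rho-s)^{k\tau},\\
v'(s)^{p-1}&\le C\int_{-\infty}^s(\rho-t)^{\beta\nu+q\tau}\,dt
\le C(\rho-s)^{(p-1)(\nu-1)}.
\end{aligned}
$$
The integrals converge because the two exponents on the far right are negative. At
$s=r$ the second line gives $v'(r)\le C\phi(r)^{\nu-1}$, that is, $|\phi'(r)|\le C$.
Since $r$ was arbitrary and $\phi(R^-)=0$, we conclude that $\phi(r)\le C(R-r)$.
Together with \eqref{upper}, this proves the first part of \eqref{rate}.

The second part follows from the first and from $u'=\F[v]$. Indeed,
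$m\nu+1=k\tau<0$, and the weight $(t/r)^\gamma$ is at most $1$, and at least
$2^{-\gamma}$ for $t\ge R/2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.}
(i) If $v$ is bounded on $[0,R)$, then so are $u'=\F[v]$ and $u$.

(ii)--(iv) Let $\delta>0$. Given a solution, choose $c$ with $V(c)>v(0)$.
Lemma~\ref{comp} gives $v<V(R+c)$, so by (i) the solution is bounded.

Let $\delta<0$. Lemmas~\ref{exist} and~\ref{blow} provide a solution for which $v$
blows up at a finite radius. By \eqref{scale} we can make this radius equal to the
given $R$. For any solution with $v(R^-)=\infty$, \eqref{rate} shows that
$$
u(R^-)<\infty\iff\tau>-1\iff mp+\ell<-\delta\iff mq>mp+(k+1)\ell .
$$
Finally, the last inequality by itself forces $\delta<0$, because $mp+\ell>0$. This
proves (ii), (iii) and (iv). \hfill$\square$

\section{Proof of Theorem \ref{thm2}}\label{sec2}

\noindent{\bf Case 1:} $\alpha<p-1$ and $\delta>0$. By Theorem~\ref{thm1}(ii), the
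solution from Lemma~\ref{exist} cannot blow up at a finite radius. It is therefore
global, for any $a,b>0$.

\medskip
\noindent{\bf Case 2:} $\alpha<p-1$ and $\delta<0$. By Lemma~\ref{blow}, no solution
is global.

\medskip
\noindent{\bf Case 3:} $\alpha\ge p-1$. We repeat the argument of
\cite[Lemma~2.2]{DK}, which appears in \cite{GGS} for $\alpha=p-1$. Any solution has
$u'>0$ for $r>0$, so
$$
\Big[\ln\big(r^{N-1}(u')^{p-1}\big)\Big]'=v^m(u')^{\alpha-p+1}.
$$
The right-hand side is bounded near $r=0$, whereas the logarithm tends to $-\infty$
there. Hence there is no solution on any interval $[0,R)$. \hfill$\square$

\section{Proof of Theorem \ref{thm3}}\label{sec3}

We have $V(0)<v(0)<V(c)$. Apply Lemma~\ref{comp} first to $(U,V)$ and $(u,v)$ with
no shift, and then to $(u,v)$ and $(U,V)$ with shift $c$. This gives
$$
V(r)<v(r)<V(r+c),\qquad U'(r)\le u'(r)\le U'(r+c)\qquad\mbox{for all }r\ge0.
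$$
Integrating the second chain yields $U(r)\le u(r)-u(0)\le U(r+c)$, which proves
\eqref{squeeze}. Dividing by $r^{\tau+1}$ and by $r^\nu$, respectively, we obtain
\eqref{lim}. \hfill$\square$

\section{Proof of Theorem \ref{thm4}}

Existence was shown in Case~1 of Section~\ref{sec2}. For uniqueness we perturb one
solution and compare, as in \cite{GGS}, but we take the dilation \eqref{scale} as
the perturbation.

Let $(u,v)$ and $(\tilde u,\tilde v)$ be global solutions with the same value
$(a,b)$ at the origin. For $\lambda>1$ we have
$\tilde v(0)<\lambda^\nu b=v_\lambda(0)$. Lemma~\ref{comp} with $c=0$ gives
$$
\tilde v(r)<\lambda^\nu v(r/\lambda)\qquad\mbox{for all }r\ge0.
$$
Letting $\lambda\searrow1$ we find $\tilde v\le v$, and by symmetry $\tilde v=v$.
Then $\tilde u'=\F[v]=u'$, so $\tilde u=u$. \hfill$\square$

\begin{remark}\label{reg}
In \cite{GGS} solutions are required to be $C^2$ at the origin too. Whether this
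holds depends only on the exponents. The substitution $t=r\sigma$ in \eqref{int}
shows that every solution satisfies
$$
u'(r)=r^{1/k}g(r),\qquad v'(r)=r^{\frac{k+q}{k(p-1)}}h(r),
$$
with positive functions $g,h\in C^1[0,R)$. If $k\le1$ and $k+q\ge k(p-1)$, every
solution therefore belongs to $C^2(\Omega)$, and the two definitions agree.
Otherwise no solution does, and the existence statements of \cite{GGS} have to be
read in a weaker sense, such as the one used here.
\end{remark}

\end{document}
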